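\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\sE}{\mathcal{E}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mG}{\mathbb{G}}
\newcommand{\mP}{\mathbb{P}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\disc}{disc}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
\textbf{\Large Bitangents to a quartic surface\\[3pt] and Kodaira vanishing}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}\small
Abstract. We give a short proof of the theorem of Corvaja and Zucconi on the surface $S$ of bitangents to a smooth quartic surface $X$ without lines: $S$ is smooth, has very ample canonical sheaf, contains no rational curve and violates infinitesimal Torelli; its canonical model is not $2$-normal; and $h^1(S,T_S)=20$. The last equality comes from an isomorphism $H^1(X,\Omega^1_X)\simeq H^1(S,T_S)$ given by Kodaira vanishing. No earlier result on $S$ is assumed.
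\end{quote}

\section{Introduction}

The ground field is $\mC$.

The infinitesimal Torelli problem, which goes back to Griffiths \cite{G}, asks whether the periods of a variety detect its first order deformations. For a smooth projective surface $S$, a class $\xi\in H^1(S,T_S)$ is the class of an extension $0\to\sO_S\to\mathcal{V}\to\Omega^1_S\to0$. This extension and its exterior square $0\to\Omega^1_S\to\bigwedge^2\mathcal{V}\to\omega_S\to0$ have coboundary maps
$$
\partial^1_\xi\colon H^0(S,\Omega^1_S)\to H^1(S,\sO_S),\qquad
\partial^2_\xi\colon H^0(S,\omega_S)\to H^1(S,\Omega^1_S).
$$
The surface has the \emph{infinitesimal Torelli property} if $\partial^1_\xi$ and $\partial^2_\xi$ both vanish only when $\xi=0$. The property holds for complete intersections, with few exceptions \cite{Fl}. It can fail when the canonical sheaf is quasi very ample \cite{BC}, and for irregular surfaces with very ample canonical sheaf \cite{GZ}.

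Corvaja and Zucconi \cite{CZ} found a regular counterexample with very ample canonical sheaf. It is the surface of bitangents to a quartic, studied earlier by Tikhomirov \cite{T} and Welters \cite{W}. The purpose of this paper is to give a simpler proof of their result.

\begin{mainthm}[Corvaja--Zucconi]
Let $X\subset\mP^3$ be a smooth quartic surface containing no line, and let $S$ be the scheme of its bitangent lines. Then:
\begin{enumerate}
\item $S$ is a smooth, connected, regular surface;
\item there is no rational curve on $S$;
\item $S$ does not have the infinitesimal Torelli property;
\item $\omega_S$ is very ample, so that $S$ is of general type;
\item the canonical model of $S$ is not $2$-normal;
\item $h^1(S,T_S)=20$.
\end{enumerate}
\end{mainthm}

Part (1) is proved in Propositions \ref{smooth}, \ref{class} and \ref{regular}. Parts (2)--(6) are Theorems \ref{norational}, \ref{torelli}, \ref{veryample}, \ref{normal} and \ref{twenty}.

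The proof in \cite{CZ} takes from \cite{T} and \cite{W} the invariants of $S$, its tangent bundle sequence, the description of its canonical map and the Abel--Jacobi theory of the quartic double solid. It then obtains (4) from an equivariant study of the Hilbert scheme of two points of $\mP^3$. It obtains (6) from Riemann--Roch and a computation showing that $h^2(S,T_S)=280$. We know of no other proof; the later study of the deformations of $S$ by Ciliberto, Verra and Zucconi \cite{CVZ} quotes (6) from \cite{CZ}.

Our proof rests on one remark, Lemma \ref{trick}: a nowhere vanishing family of binary quadratic forms produces a globally generated line bundle. We apply it twice. Let $F$ be the equation of $X$.
\begin{itemize}
\item On a bitangent line, $F$ is the square of a quadratic form. The remark then shows that $K_S$ is the sum of the Pl\"ucker class and a globally generated class. This is (4).
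\item On a tangent line, $F$ is the square of a linear form times a residual quadratic form. The remark then gives an ample divisor on $\mP(\Omega^1_X)$, and Kodaira vanishing for this divisor yields
$$H^1(X,\Omega^1_X)\simeq H^1(S,T_S).$$
This is (6). Since $\Omega^1_X\simeq T_X$, it also explains why $X$ and $S$ have the same number of first order deformations, a point raised in \cite{CZ}.
\end{itemize}

As far as we know these two arguments are new. The other steps are short versions of known ones, included so that nothing about $S$ has to be quoted. The results of Sections \ref{ss:smooth} and \ref{ss:inv} are due to Tikhomirov and Welters, and the formula for $T_S$ in Proposition \ref{smooth} is a dual form of their tangent bundle sequence. The use of a discriminant in Proposition \ref{class} goes back to Salmon; see \cite[\S2]{DK}. From \cite{CZ} we take the first order computation in Proposition \ref{smooth}, the choice of $\xi$ and the dimension count in (3), the deduction of (5) from (3) by a vanishing theorem, and the idea of moving the computation in (6) to $\mP(\Omega^1_X)$. Gounelas and Ottem \cite[\S4.2]{GO} obtained the positivity of the divisor $4H-2R$ of Section \ref{s:def} from the Beauville involution, for quartics of Picard number one.

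We make no assumption on the Picard group of $X$, whereas the proof of (5) in the arXiv version of \cite{CZ} uses $\mathrm{Pic}(X)\simeq\mathbb Z$.

\section{Notation}

Projective bundles parametrise one-dimensional quotients. We write line bundles additively, and we usually keep the same symbol for a bundle and for its pull-backs and restrictions.

\begin{enumerate}
\item $V=H^0(\mP^3,\sO(1))$, and $X=(F=0)$ is a smooth quartic containing no line. It is a K3 surface: $\omega_X\simeq\sO_X$, $h^1(\sO_X)=0$ and $h^1(\Omega^1_X)=20$.
\item $\mG\subset\mP^5$ is the Grassmannian of lines of $\mP^3$, and $\sQ$ is the rank $2$ quotient of $V\otimes\sO_\mG$ with fibre $H^0(l,\sO_l(1))$ at $l$.
\item $H=\det\sQ$ is the Pl\"ucker class, and $\sE=\Sym^2\sQ$.
\item $\mF=\{(p,l)\mid p\in l\}$, with projections $\rho\colon\mF\to\mP^3$ and $\pi\colon\mF\to\mG$.
\item $R=\rho^*\sO(1)$ is the tautological class of $\mF=\mP(\sQ)$.
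\item $T=H-2R$ is the relative canonical class of $\pi$. Its fibre at $(p,l)$ is the cotangent space of $l$ at $p$, so it is also the tautological class of $\mF=\mP(\Omega^1_{\mP^3})$.
\item $\sN=\rho^*T_{\mP^3}/\sO(-T)$. On each line it restricts to the normal bundle $\sO_l(1)^{\oplus2}$, and $\pi_*\sN=T_\mG$.
\end{enumerate}

Besides duality, Hodge symmetry and Noether's formula, we use the vanishing theorem of Kodaira and Kawamata--Viehweg \cite[Theorems 4.2.1 and 4.3.1]{L}: \emph{if $L$ is a nef and big divisor, for instance an ample one, on a smooth projective variety $Z$, then $H^i(Z,K_Z+L)=0$ for $i>0$; equivalently, $H^i(Z,-L)=0$ for $i<\dim Z$.}

\section{Vector bundles on the Grassmannian and on the flag variety}

The bundle $\sE$ is globally generated. If $a,b$ are the Chern roots of $\sQ$, those of $\sE$ are $2a$, $a+b$, $2b$. Hence
\begin{equation}\label{chern}
\det\sE=3H,\qquad c_2(\sE)=2H^2+4c_2(\sQ).
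\end{equation}
From $\sQ^\vee\simeq\sQ(-H)$ we get $\sE^\vee\simeq\sE(-2H)$, and therefore
\begin{equation}\label{wedge}
{\textstyle\bigwedge^2}\sE\simeq\sE^\vee(3H)\simeq\sE(H)=\pi_*\sO_\mF(T+4R).
\end{equation}

\begin{lem}\label{trick}
Let $Z\to\mG$ be a morphism and let $L$ be a line bundle on $Z$. If $\sE(L)$ has a nowhere vanishing section on $Z$, then $2H+L$ is globally generated.
\end{lem}
\begin{proof}
The section gives a surjection $\sE^\vee\to\sO_Z(L)$, that is, a surjection $\sE\to\sO_Z(2H+L)$.
\end{proof}

\begin{lem}\label{flag}
We have $H^i(\mF,4H)=0$ for $i\geq1$. If $m\geq1$ and $n\geq m-3$, then $H^i(\mF,mT+nR)=0$ for $i\geq2$.
\end{lem}
\begin{proof}
The first group is $H^i(\mG,4H)$, and $\mG$ is a quadric in $\mP^5$. The second is $H^i(\mP^3,(\Sym^m\Omega^1_{\mP^3})(n))$. It vanishes by the symmetric power of the Euler sequence,
$$
0\to(\Sym^m\Omega^1_{\mP^3})(n)\to\Sym^mV\otimes\sO(n-m)\to\Sym^{m-1}V\otimes\sO(n-m+1)\to0,
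$$
whose last two terms have no higher cohomology.
\end{proof}

\section{The surface of bitangents}

\subsection{Tangent lines and bitangent lines}
Let $D=\rho^{-1}(X)=\mP(\Omega^1_{\mP^3}|_X)$, a divisor of class $4R$ on $\mF$. Since $X$ is smooth, $dF\colon T_{\mP^3}|_X\to\sO_X(4)$ is surjective with kernel $T_X$. Evaluating $dF$ on the direction of $l$ gives a section of $\sO_D(T+4R)$, whose zero scheme is the smooth threefold
$$
W=\mP(\Omega^1_X)=\{(p,l)\mid F|_l \text{ vanishes at least twice at } p\}.
$$
Since $\omega_X$ is trivial, $K_W=-2T$ and $\rho^*T_X/\sO_W(-T)\simeq\sO_W(T)$. So there is an exact sequence
\begin{equation}\label{normalseq}
0\to\sO_W(T)\to\sN|_W\xrightarrow{\ dF\ }\sO_W(4R)\to0.
\end{equation}

A line $l$ is \emph{bitangent} to $X$ if $F|_l$ is a square. We recall the scheme structure on the set of such lines. Write $\sE^\circ$ and $(\Sym^4\sQ)^\circ$ for the total spaces with the zero sections removed. The squaring map $\sE^\circ\to(\Sym^4\sQ)^\circ$ is finite, has injective differential, and identifies only opposite forms. So it embeds $\sE^\circ/\pm1$ as a smooth closed subvariety of codimension $2$. As $X$ contains no line, $F$ defines a section $\mG\to(\Sym^4\sQ)^\circ$. The \emph{scheme of bitangents} $S\subset\mG$ is the inverse image of $\sE^\circ/\pm1$ under this section.

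Thus $S$ is locally defined by two equations. The \'etale double cover $\sE^\circ\to\sE^\circ/\pm1$ gives a line bundle $\sigma$ on $S$ with $2\sigma=0$, and a nowhere vanishing section
$$
s\in H^0(S,\sE(\sigma))\quad\text{with}\quad s^2=F.
$$
Let $A$ be a local $\mC$-algebra of finite length. \'Etale covers of $\operatorname{Spec}A$ are trivial, so an $A$-point $l$ of $\mG$ lies on $S$ if and only if $F|_l$ is the square of a quadratic form over $A$. That form is then $\pm s$.

Let $P=\pi^{-1}(S)$, and let $Y\subset P$ be the zero scheme of $s$, viewed as a section of $\sO_P(2R+\sigma)$. It parametrises bitangents together with a point of contact. The map $\pi\colon Y\to S$ is finite and flat of degree $2$. Since $s^2$ vanishes twice wherever $s$ vanishes, $Y$ is also a subscheme of $W$. We shall not need $Y$ to be smooth.

\subsection{Smoothness and the tangent bundle}\label{ss:smooth}

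\begin{prop}\label{smooth}
The scheme $S$ is smooth of dimension $2$ at each of its points, and $T_S\simeq\pi_*\sO_Y(T)$.
\end{prop}
\begin{proof}
A linear form on a line is determined by its restriction to any subscheme of length $2$. Hence the map of rank $4$ bundles $T_\mG|_S=\pi_*(\sN|_P)\to\pi_*(\sN|_Y)$ is an isomorphism. Restricting \eqref{normalseq} to $Y$ and pushing forward, we get an exact sequence of vector bundles on $S$:
$$
0\to\pi_*\sO_Y(T)\to T_\mG|_S\xrightarrow{\ dF\ }\pi_*\sO_Y(4R)\to0.
$$
Let $l\in S$, say $l=(x_2=x_3=0)$. A vector $v\in T_l\mG$ is a pair $(v_2,v_3)$ of linear forms in $x_0,x_1$. It is tangent to $S$ if and only if
$$
F(x_0,x_1,\epsilon v_2,\epsilon v_3)=s^2+\epsilon\,(v_2\,\partial_2F+v_3\,\partial_3F)|_l
$$
is a square over $\mC[\epsilon]/(\epsilon^2)$. This means that $s$ divides the coefficient of $\epsilon$, that is, that $dF(v)$ vanishes on the fibre of $Y$ over $l$. So the Zariski tangent space $T_lS$ is the fibre at $l$ of the rank $2$ subbundle $\pi_*\sO_Y(T)$. Since $S$ is locally defined by two equations in a smooth fourfold, both claims follow.
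\end{proof}

\begin{cor}\label{tangent}
There is an exact sequence
\begin{equation}\label{tbs}
0\to\sO_S\xrightarrow{\ s\ }\sE(\sigma)\to\Omega^1_S\to0.
\end{equation}
In particular $K_S=3H+\sigma$.
\end{cor}
\begin{proof}
By adjunction in $P$ we have $\omega_{Y/S}=\sO_Y(T+2R+\sigma)$. Duality for the finite flat map $Y\to S$ gives
$$
\Omega^1_S\simeq(\pi_*\sO_Y(T))^\vee\simeq\pi_*(\omega_{Y/S}(-T))=\pi_*\sO_Y(2R+\sigma).
$$
Now push forward $0\to\sO_P\to\sO_P(2R+\sigma)\to\sO_Y(2R+\sigma)\to0$, using $R^1\pi_*\sO_P=0$. The formula for $K_S$ follows from \eqref{chern}.
\end{proof}

\subsection{Invariants}\label{ss:inv}
The kernel of $\sQ\to\sO_\mF(R)$ is $\sO_\mF(H-R)$. So the linear form on $l$ vanishing at $p$ is a section $t$ of $\sQ(R-H)$. By the definition of $W$, on $W$ we can write
\begin{equation}\label{residual}
F|_l=t^2g,\qquad g\in H^0(W,\sE(2H-2R)).
\end{equation}
The residual quadratic form $g$ is a nowhere vanishing section, because $X$ contains no line.

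\begin{prop}\label{class}
The scheme $Y$ is a divisor on $W$ of class $6H-4R=6T+8R$. In particular $S$ is not empty.
\end{prop}
\begin{proof}
The discriminant of $g$ is a section of $2H+2(2H-2R)=6H-4R$. We claim that $Y$ is its zero scheme. It is enough to compare points $(p,l)$ with values in a local $\mC$-algebra $A$ of finite length.

If $(p,l)\in Y(A)$, then $s=tu$ for a linear form $u$, so $g=u^2$ and $\disc g=0$. Conversely, let $(p,l)\in W(A)$ satisfy $\disc g=0$. Since $g$ is nonzero modulo the maximal ideal, in suitable coordinates $g=ax^2+2bxy+cy^2$ with $a$ a unit. Units of $A$ are squares, so $g=a(x+by/a)^2=u^2$ for a linear form $u$. Then $F|_l=(tu)^2$ and $(p,l)\in Y(A)$. This proves the claim.

We have $Y\neq W$ because $\dim Y\leq2$. We have $Y\neq\emptyset$ because $6T+8R$ has degree $6$ on the fibres of $W\to X$.
\end{proof}

\begin{prop}\label{regular}
The surface $S$ is connected and $q(S)=0$.
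\end{prop}
\begin{proof}
Note that $K_W+Y=4T+8R=4H$. Consider the restriction sequences
\begin{gather*}
0\to\sO_\mF(4T+4R)\to\sO_\mF(4H)\to\sO_D(4H)\to0,\\
0\to\sO_\mF(3T)\to\sO_\mF(3T+4R)\to\sO_D(3T+4R)\to0,\\
0\to\sO_D(3T+4R)\to\sO_D(4H)\to\sO_W(4H)\to0.
\end{gather*}
By Lemma \ref{flag}, the first gives $H^i(D,4H)=0$ for $i\geq1$, and the second gives $H^i(D,3T+4R)=0$ for $i\geq2$. The third then gives $H^i(W,4H)=0$ for $i\geq1$. By Serre duality $H^j(W,-Y)=0$ for $j\leq2$. Hence
$$
H^j(Y,\sO_Y)\simeq H^j(W,\sO_W)\simeq H^j(X,\sO_X)\qquad(j=0,1).
$$
The trace makes $\sO_S$ a direct summand of $\pi_*\sO_Y$. So $h^0(\sO_S)=1$ and $h^1(\sO_S)=0$.
\end{proof}

\begin{prop}\label{numbers}
We have $p_g(S)=45$, and $R^3=12$ on $P$.
\end{prop}
\begin{proof}
On $W$ we have $R^3=0$, $TR^2=\deg X=4$ and $T^2R=K_X\cdot R=0$. By Proposition \ref{class},
$$
Y\cdot R^2=24,\qquad Y\cdot HR=(6T+8R)(T+2R)R=80.
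$$
On $P$ the divisor $Y$ is numerically equivalent to $2R$, so there $R^3=12$ and $HR^2=40$. By the relation $R^2=HR-c_2(\sQ)$, this says that $H^2=40$ and $c_2(\sQ)=28$ on $S$. Now \eqref{chern} and \eqref{tbs} give $K_S^2=360$ and $c_2(S)=80+112=192$. By Noether's formula $\chi(\sO_S)=46$, and Proposition \ref{regular} gives $p_g(S)=45$.
\end{proof}

\subsection{Rational curves}

\begin{thm}\label{norational}
Every morphism $\nu\colon\mP^1\to S$ is constant.
\end{thm}
\begin{proof}
The torsion line bundle $\nu^*\sigma$ is trivial, so $\nu^*\Omega^1_S$ is globally generated by \eqref{tbs}. Hence the differential $\nu^*\Omega^1_S\to\Omega^1_{\mP^1}=\sO(-2)$ is zero.
\end{proof}

\section{Failure of infinitesimal Torelli}

Let $\xi\in H^1(S,T_S)$ be the class of the extension \eqref{tbs}. Since $2\sigma=0$, the map $\partial^2_\xi$ is the coboundary of
\begin{equation}\label{tbs2}
0\to\Omega^1_S\to{\textstyle\bigwedge^2}\sE|_S\to\omega_S\to0.
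\end{equation}

\begin{lem}\label{fortyfive}
We have $h^0(S,\bigwedge^2\sE)\geq45$.
\end{lem}
\begin{proof}
By \eqref{wedge}, $H^0(S,\bigwedge^2\sE)=H^0(P,T+4R)$. The space $H^0(\mF,T+4R)=H^0(\mP^3,\Omega^1_{\mP^3}(4))$ consists of the forms $\theta=\sum a_i\,dx_i$ with $a_i$ cubic and $\sum x_ia_i=0$. It has dimension $80-35=45$. We show that it restricts injectively to $P$.

Suppose that $\theta$ vanishes on $P$, hence on $Y$. On the fibres of $W\to X$ the class $T+4R$ has degree $1$, while $Y$ has degree $6$. So $\theta$ vanishes on $W$. Then $\theta|_D$ is a constant multiple $c\,dF$ of the equation of $W$ in $D$. Thus the cubics $a_i$ and $c\,\partial_iF$ agree on $X$, so they are equal. Euler's identity gives $4cF=\sum x_ia_i=0$, and therefore $\theta=0$.
\end{proof}

\begin{thm}\label{torelli}
The class $\xi$ is nonzero, while $\partial^1_\xi=0$ and $\partial^2_\xi=0$.
\end{thm}
\begin{proof}
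By Proposition \ref{regular}, $H^0(S,\Omega^1_S)=0$. So $\partial^1_\xi=0$, and the map $H^0(S,\bigwedge^2\sE)\to H^0(S,\omega_S)$ is injective. By Lemma \ref{fortyfive} and Proposition \ref{numbers} it is bijective. Hence $\partial^2_\xi=0$.

Suppose that \eqref{tbs} splits. Then the torsion line bundle $\sigma$ is a quotient of $\sE|_S$, so it is globally generated, hence trivial. By \eqref{tbs}, $\Omega^1_S$ is then globally generated. This contradicts $H^0(S,\Omega^1_S)=0$.
\end{proof}

\section{The canonical map and the canonical image}

\subsection{Very ampleness}

\begin{thm}\label{veryample}
The canonical sheaf of $S$ is very ample.
\end{thm}
\begin{proof}
By Corollary \ref{tangent}, $K_S=H+(2H+\sigma)$. The first summand is very ample. The second is globally generated, by Lemma \ref{trick} applied to $s$. So the sum is very ample.
\end{proof}

\subsection{Failure of $2$-normality}

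\begin{thm}\label{normal}
The image of the multiplication map
$$\mu\colon H^0(S,\omega_S)\otimes H^0(S,\omega_S)\to H^0(S,\omega_S^{\otimes2})$$
has codimension at least $h^1(S,T_S)>0$. So the canonical model of $S$ is not $2$-normal.
\end{thm}
\begin{proof}
On the smooth threefold $P$ the class $R$ is nef, and it is big because $R^3=12$. Since $K_P=T+K_S$, formula \eqref{wedge} and Kawamata--Viehweg vanishing give
$$
H^1(S,{\textstyle\bigwedge^2}\sE\otimes\omega_S)=H^1(P,K_P+4R)=0.
$$
So the twist of \eqref{tbs2} by $\omega_S$ has a surjective coboundary map
$$
\delta\colon H^0(S,\omega_S^{\otimes2})\to H^1(S,\Omega^1_S\otimes\omega_S)\simeq H^1(S,T_S)^\vee.
$$
For $\alpha,\beta\in H^0(S,\omega_S)$ we have $\delta(\alpha\beta)=\alpha\cdot\partial^2_\xi(\beta)=0$ by Theorem \ref{torelli}. Hence the cokernel of $\mu$ surjects onto $H^1(S,T_S)^\vee$, which is nonzero because $\xi\neq0$.
\end{proof}

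\section{Infinitesimal deformations}\label{s:def}

\begin{thm}\label{twenty}
Restriction from $W$ to $Y$ induces an isomorphism
$$H^1(X,\Omega^1_X)\simeq H^1(S,T_S).$$
In particular $h^1(S,T_S)=20$.
\end{thm}
\begin{proof}
The map $W\to\mG$ is finite because $X$ contains no line, so $H$ is ample on $W$. By Lemma \ref{trick}, applied to the residual form $g$ of \eqref{residual}, the class $4H-2R$ is globally generated on $W$. By Proposition \ref{class},
$$
Y-T=(6H-4R)-(H-2R)=H+(4H-2R),
$$
so $Y-T$ is ample on the threefold $W$. Kodaira vanishing gives $H^i(W,T-Y)=0$ for $i=1,2$. From the sequence
$$
0\to\sO_W(T-Y)\to\sO_W(T)\to\sO_Y(T)\to0
$$
we obtain $H^1(W,T)\simeq H^1(Y,T)$. The first space is $H^1(X,\Omega^1_X)$, because $T$ is the tautological class of $W=\mP(\Omega^1_X)$. The second is $H^1(S,T_S)$, by Proposition \ref{smooth} and the finiteness of $Y\to S$.
\end{proof}

This completes the proof of the Main Theorem.

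\end{document}
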